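\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wH}{\widetilde H}

\title{Small complexes for coloured posets:\\ a classification of generalised cube constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexes that are built from the colours of a poset in the manner of Khovanov's cube complex and compute its coloured poset homology. The classification holds over any commutative ring, for any poset with the ascending chain condition. For finite posets we find the exact size of the smallest such complexes. Over the integers we count them, and show that in general none of them is canonical.
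\end{abstract}

\section*{Introduction}

Khovanov's cube complex \cite{Kh} of a representation $\FF$ of a Boolean lattice is very economical: each module $\FF(x)$ occurs once, and the differential is a signed sum of the maps along the edges. Everitt and Turner \cite{ET1} attached a much larger complex $\CC_*(P,\FF)$ to a representation, or \emph{colouring}, $\FF$ of any poset $P$ with $1$. Their main theorem is that for a Boolean lattice an explicit map $\phi$ from the cube complex to $\CC_*(P,\FF)$ is a quasi-isomorphism. Call a complex a \emph{model} for $P$ if, like these two, it is assembled naturally from the modules $\FF(x)$ and has the homology of $\CC_*(P,\FF)$ for every $\FF$. The question behind this paper is: what are all the models of a given poset, and how closely can they resemble the cube?

Small models are known in two situations. In the first, the homology of each open interval $(x,1)$ is concentrated in one prescribed degree. This is the setting of the cellular complex of Everitt and Turner \cite{ET2} and the quasicellular complex of Cianci and Ottina \cite[\S4]{CO}. In the second, $P$ is any finite poset but the ground ring is a field. Here Ayzenberg, Gebhart, Magai and Solomadin \cite[Theorems C.74 and C.76]{AGMS} bound the size of a model from below and construct one attaining the bound. Such a model amounts to the minimal projective resolution of a simple module over the incidence algebra, and so is unique; see Cibils \cite{Ci} and Bekkert, MacQuarrie and Marques \cite{BMM} for these resolutions. Neither approach gives the smallest integral models of a poset whose intervals have torsion.

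We answer the question over every commutative ring, with no condition on the homology of the intervals. The integral answer differs from the answer over a field in two ways. A colour may have to occur arbitrarily many more times than it does over any field. Also, uniqueness fails, by an amount that we compute exactly. For instance, there is a finite lattice with just three smallest models, and an automorphism of the lattice permutes them cyclically.

Section 1 sets up the complexes to be classified. In Section 2 we extend the formula for $\phi$ to all of them. It turns out that a model provides at each $x\in P$ a \emph{marked complex}: a complex of projectives with a homotopy equivalence to the shifted chain complex of $(x,1)$. The central result is in Section 3, where we show that these local data can be prescribed independently and determine the model up to isomorphism. Sections 4 and 5 find the sizes of the models and count them. In Section 6 we decide when the differential can be confined to the edges of the Hasse diagram, and in Section 7 we return to the cube.

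To state the result, let $R$ be the ground ring. For $P$ finite and $x<1$, write
\begin{equation}\label{eq:inv}
\wH_{n-2}((x,1);\Z)\cong\Z^{b_n(x)}\oplus\Z/e_1\oplus\cdots\oplus\Z/e_s,
\qquad 1<e_1\mid e_2\mid\cdots\mid e_s,
\end{equation}
and let $t_n(x)$ be the number of the $e_i$ that are not units in $R$. Put $b_0(1)=1$, with all other $b_n(1)$ and all $t_n(1)$ zero. If $R$ is a principal ideal domain, let $\Gamma_n(x)$ be the cokernel of $R^\times\to(R/d)^\times$, where $d$ is the first non-unit invariant factor of the torsion submodule of $\wH_{n-2}((x,1);R)$. It is the trivial group if there is no torsion or if $x=1$.

\begin{maintheorem}
Let $R$ be a non-zero commutative ring and $P$ a poset with $1$ satisfying the ascending chain condition.
\begin{enumerate}
\item For every model $M$ the map $\phi:\KK_*(M,\FF)\to\CC_*(P,\FF)$ is a homotopy equivalence, naturally in $\FF$. Every family of marked complexes, one at each $x\in P$, comes from a model, and this model is unique up to isomorphism.
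\item If $P$ is finite, then a free model has at least
\[
b_n(x)+t_n(x)+t_{n-1}(x)
\]
copies of $\FF(x)$ in degree $n$. Some free model attains all these bounds at once.
\item If $P$ is finite and $R$ is a principal ideal domain, then the isomorphism classes of free models attaining the bounds are in bijection with $\prod_{x,n}\Gamma_n(x)$.
\item There is a model whose differential involves $\FF(x\le y)$ only when $y$ equals or covers $x$ if and only if, for every $x<1$, each class in $\wH_*((x,1);R)$ is represented by a combination of maximal simplices.
\end{enumerate}
\end{maintheorem}

\section{Templates}

Throughout, $R$ is a non-zero commutative ring with identity, $P$ is a poset with greatest element $1$, and graded modules vanish in negative degrees. We keep the terminology of \cite{ET1}. A \emph{colouring} is a functor $\FF$ from $P$ to $R$-modules, with structure maps $\FF_x^y$ for $x\le y$. We write $x<_cy$ if $y$ covers $x$, and a sequence $x_1<\cdots<x_n$ is \emph{saturated} if each step is a cover. The homology of an open interval is that of its order complex, with $\wH_{-1}(\varnothing;R)=R$.

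The \emph{ascending chain condition} says that there is no infinite sequence $x_0<x_1<\cdots$. When it holds we fix a well-ordering of $P$ in which $y$ precedes $x$ whenever $y>x$. Induction on $x$ always refers to this well-ordering.

Suppose that $M=\bigoplus_{x\in P}M^x$ and $N=\bigoplus_{x\in P}N^x$. For $U\subset P$ put $M^U=\bigoplus_{x\in U}M^x$; the notations $M^{\ge x}$ and $M^{>x}$ have the evident meaning. A linear map $f:M\to N$ is \emph{monotone} if $f(M^x)\subset N^{\ge x}$ for all $x$. It has components $f_x^y:M^x\to N^y$, and we write $f^x$ for $f_x^x$. Note that $(gf)^x=g^xf^x$.

\begin{definition}
A \emph{template} on $P$ is a direct sum $M=\bigoplus_{x\in P}M^x$ of graded projective $R$-modules, together with a monotone differential $\partial$ of degree $-1$. The complex $(M^x,\partial^x)$ is its \emph{local complex} at $x$. Given a colouring $\FF$, the complex $\KK_*(M,\FF)$ is defined by
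\[
\KK_n(M,\FF)=\bigoplus_{x\in P}M_n^x\otimes\FF(x),\qquad
d(v\otimes\lambda)=\sum_{y\ge x}\partial_x^y(v)\otimes\FF_x^y(\lambda),
\]
for $v\in M^x$ and $\lambda\in\FF(x)$.
\end{definition}

Complexes graded by a poset in this way are familiar from the theory of connection matrices \cite{Fr}. A \emph{map of templates} is a monotone chain map. Homotopies between such maps are also required to be monotone, as are the inverses of isomorphisms and of homotopy equivalences.

The formula defining $d$ turns any monotone map $f$ into a map $\KK(f)$ that is natural in $\FF$, and $\KK(gf)=\KK(g)\KK(f)$. The following form of Yoneda's lemma shows that templates account for all natural differentials, and that isomorphism of templates is the same as natural isomorphism of the complexes $\KK_*(M,\FF)$.

\begin{lemma}
Every family of linear maps $\theta_\FF:\KK_n(M,\FF)\to\KK_k(N,\FF)$ that is natural in $\FF$ equals $\KK(f)$ for a unique monotone $f:M_n\to N_k$.
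\end{lemma}

\begin{proof}
Let $\UU_x$ be the colouring that is constant with value $R$ on the elements $\ge x$, and zero elsewhere. Then
\begin{equation}\label{eq:rep}
\KK_*(M,\UU_x)=M^{\ge x}.
\end{equation}
We are forced to put $f(v)=\theta_{\UU_x}(v)\in N^{\ge x}$ for $v\in M_n^x$. Each $\lambda\in\FF(x)$ determines a map $\UU_x\to\FF$ sending the generator at $x$ to $\lambda$. Naturality for this map reads $\theta_\FF(v\otimes\lambda)=\KK(f)(v\otimes\lambda)$.
\end{proof}

\begin{example}[The standard template]\label{ex:standard}
For $x<1$ let $C_n^x$ be free on the sequences $x=x_1<\cdots<x_n<1$, where $n\ge1$, and let $C^x_0=0$. Let $C^1$ be a copy of $R$ in degree $0$, spanned by the empty sequence. Set
\[
\partial(x_1\cdots x_n)=x_2\cdots x_n+\sum_{i=2}^n(-1)^{i-1}x_1\cdots\widehat{x}_i\cdots x_n.
\]
Then $\KK_*(C,\FF)$ is the complex $\CC_*(P,\FF)$ of \cite[\S2]{ET1}, whose homology is $H_*(P,\FF)$. For $x<1$ the local complex is, up to sign and a shift by two, the augmented simplicial chain complex of $(x,1)$. Thus
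\[
H_n(C^x)=\wH_{n-2}((x,1);R).
\]

On $C^x$, with $x<1$, write $\partial=\partial^x+\tau$, where $\tau$ deletes the first term. Then $\tau:C^x_n\to C^{>x}_{n-1}$ is bijective and $\partial\tau=-\tau\partial^x$. It follows that $C^{\ge x}$ is acyclic. Indeed, a cycle has the form $z=v+\tau v'$ with $v,v'\in C^x$. Then $z-\partial v'$ is a cycle lying in $C^x$, so it is killed by $\tau$ and is zero.
\end{example}

\begin{example}[The cube]\label{ex:cube}
Let $\B$ be the Boolean lattice with atoms $a_1,\ldots,a_r$, and let $Q$ be the exterior algebra on the atoms. The summand $Q^x$ is spanned by the ordered product of the atoms below $x$, and is placed in degree $r-\operatorname{rk}x$. The differential is left multiplication by $a_1+\cdots+a_r$. Its components are Khovanov's signs $\ve(x<_cy)$, so $\KK_*(Q,\FF)$ is the cube complex, graded as in \cite[\S4]{ET1}.
\end{example}

\begin{definition}
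A template $M$ is a \emph{model} for $P$ if $H_n(\KK_*(M,\FF))\cong H_n(P,\FF)$ for all $n$ and all colourings $\FF$.
\end{definition}

No naturality is asked of these isomorphisms. We end the section with two tools, which adapt standard arguments about complexes of projectives.

\begin{lemma}\label{lem:null}
Let $g:M\to N$ be a map of templates, with $N^{\ge x}$ acyclic for all $x<1$. If $N^1$ is also acyclic, or if $g^1=0$, then $g$ is null-homotopic.
\end{lemma}

\begin{proof}
We construct a monotone $h$ with $g=\partial h+h\partial$ by induction on the degree. If $h$ has been defined in degrees below $n$, then $g-h\partial$ maps $M_n^x$ to the $n$-cycles of $N^{\ge x}$. When $N^{\ge x}$ is acyclic, projectivity lifts this map to $h:M_n^x\to N^{\ge x}_{n+1}$. Otherwise $x=1$ and $g^1=0$, and we take $h=0$ on $M^1$ in every degree.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f:M\to N$ be a map of templates.
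\begin{enumerate}
\item[(i)] If every $f:M^{\ge x}\to N^{\ge x}$ is a quasi-isomorphism, then $f$ is a homotopy equivalence of templates.
\end{enumerate}
Suppose now that $P$ satisfies the ascending chain condition.
\begin{enumerate}
\item[(ii)] If every $f^x$ is a quasi-isomorphism, then $f$ is a homotopy equivalence of templates.
\item[(iii)] If every $f^x$ is an isomorphism, then $f$ is an isomorphism of templates.
\end{enumerate}
\end{lemma}

\begin{proof}
The mapping cone $E$ of $f$ is a template, with $E_n^x=M^x_{n-1}\oplus N^x_n$.

In (i) every $E^{\ge x}$ is acyclic, so Lemma \ref{lem:null} gives a monotone contraction of $E$. Written as a $2\times2$ matrix, a contraction of the cone has among its entries a homotopy inverse of $f$ and the two required homotopies. These are therefore monotone.

In (ii) every local complex of $E$ is acyclic, and by (i) it suffices to show that each $E^{\ge w}$ is acyclic. Suppose not. Among the cycles $z\in E^{\ge w}$ that do not bound, choose one for which the last element $x$ of its finite support is as early as possible in the well-ordering. Then $x$ is minimal in the support for the order of $P$, so the component $z_x$ is a cycle of $E^x$. Write $z_x=\partial^xe$. The cycle $z-\partial e$ does not bound, and all of its support precedes $x$. This is a contradiction.

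For (iii), if $v\ne0$ and $x$ is minimal in its support, then $f(v)$ has component $f^x(v_x)\ne0$ at $x$. So $f$ is injective. If $w\in N^x$, then $w-f((f^x)^{-1}w)\in N^{>x}$, and induction on $x$ gives $N^x\subset f(M^{\ge x})$. Hence $f$ is bijective with monotone inverse.
\end{proof}

For $P=\{1\}$, part (i) is the fact that a quasi-isomorphism between complexes of projectives is a homotopy equivalence. We use this without further comment.

\section{A comparison map}

An \emph{augmentation} of a template $M$ is a chain map $\ve:M^1\to C^1=R$. Given one, and a sequence $\x=(x_1<\cdots<x_{n+1})$ with $x_{n+1}=1$, put
\[
\ve_\x=\ve\circ\partial_{x_n}^{x_{n+1}}\circ\cdots\circ\partial_{x_1}^{x_2}:M_n^{x_1}\to R,
\qquad \x^\circ=x_1\cdots x_n.
\]
Define $\phi:M\to C$ on $v\in M_n^x$ by
\begin{equation}\label{eq:phi}
\phi(v)=\sum_\x\ve_\x(v)\,\x^\circ,
\end{equation}
where $\x$ runs over all sequences with $n$ steps from $x$ to $1$. The sum is finite because every element of $M$ has finite support. We have $\phi(M^x)\subset C^x$ and $\phi^1=\ve$. We also write $\phi$ for $\KK(\phi)$.

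For the cube only saturated sequences contribute, and \eqref{eq:phi} is the map of \cite[\S5]{ET1}. For $M=C$ with $\ve=\id$, the scalar $\ve_\x(v)$ is the coefficient of $\x^\circ$ in $v$, so $\phi$ is the identity.

\begin{proposition}
$\phi$ is a map of templates.
\end{proposition}

\begin{proof}
Let $\delta=\partial\phi-\phi\partial$. It vanishes on $M^1$, since $\ve$ is a chain map. Let $v\in M^x_n$ with $x<1$. Sorting the terms of \eqref{eq:phi} according to $x_2$ gives
\[
\tau\phi(v)=\sum_{y>x}\phi(\partial_x^yv).
\]
Hence $\delta(v)=\partial^x\phi(v)-\phi(\partial^xv)$ lies in $C^x$. Now $\delta$ vanishes in degree $0$, so assume that it vanishes in degree $n-1$. Then $\partial\delta(v)=-\delta(\partial v)=0$, and in particular $\tau\delta(v)=0$. As $\tau$ is injective, $\delta(v)=0$.
\end{proof}

The map $\phi$ lets us recognise the models. The equivalence of (a)--(c) below is in substance the comparison theorem for projective resolutions, with an explicit comparison map.

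\begin{theorem}\label{thm:recognise}
For a template $M$ on any poset with $1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a model;
\item[(b)] $M^{\ge x}$ is acyclic for $x<1$, and the homology of $M^1$ is $R$, concentrated in degree $0$;
\item[(c)] for some augmentation, $\phi$ is a homotopy equivalence of templates.
\end{enumerate}
They imply
\begin{enumerate}
\item[(d)] for some augmentation, every $\phi^x:M^x\to C^x$ is a homotopy equivalence.
\end{enumerate}
The converse holds for all templates on $P$ if and only if $P$ satisfies the ascending chain condition.
\end{theorem}

\begin{proof}
That (a) implies (b) follows from \eqref{eq:rep} and Example \ref{ex:standard}. Given (b), choose $\ve$ to induce an isomorphism $H_0(M^1)\to R$. Every $\phi:M^{\ge x}\to C^{\ge x}$ is then a quasi-isomorphism, and Lemma \ref{lem:local}(i) gives (c). Given (c), applying $\KK$ to the equivalence and its homotopies gives (a), and taking their diagonal components gives (d).

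Under the ascending chain condition (d) implies (c), by Lemma \ref{lem:local}(ii). Suppose instead that $x_0<x_1<\cdots$ is infinite. Let $T$ be the template with basis elements $u_i\in T_1^{x_i}$ and $v_i\in T_0^{x_i}$ for $i\geq 0$, where $\partial u_i=v_i-v_{i+1}$. Its local complexes are contractible, but $H_0(T^{\ge x_0})\cong R$. So $C\oplus T$ satisfies (d) and not (b).
\end{proof}

From now on a model is augmented so that $H_0(M^1)\to R$ is an isomorphism. This fixes $\ve$, and hence $\phi$, up to a unit of $R$.

The insistence on a $1$ loses nothing. If a $1$ coloured by zero is adjoined to an arbitrary poset, then $H_{n+1}(P,\FF)$ is the usual $n$th homology of the original poset with coefficients in $\FF$. This is how the present setting relates to that of \cite{CO} and, dually, to those of \cite{AGMS,ET2}.

\section{The classification of models}

By Theorem \ref{thm:recognise} all models are homotopy equivalent. Their size and shape are seen only by the finer relation of isomorphism, to which we now turn.

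\begin{definition}
A \emph{marked complex} at $x$ is a pair $(A,\alpha)$, where $A$ is a complex of projective $R$-modules and $\alpha:A\to C^x$ is a homotopy equivalence. An \emph{isomorphism} $(A,\alpha)\to(A',\alpha')$ is an isomorphism of complexes $u:A\to A'$ with $\alpha'u\simeq\alpha$.
\end{definition}

A model $M$ has a marked complex $(M^x,\phi^x)$ at each $x$. Its isomorphism class does not depend on the augmentation, since multiplication by a unit is an automorphism of $M^x$.

\begin{theorem}\label{thm:classify}
Let $P$ satisfy the ascending chain condition.
\begin{enumerate}
\item[(i)] Two models are isomorphic if and only if their marked complexes are isomorphic at every $x\in P$.
\item[(ii)] Given a marked complex $(A_x,\alpha_x)$ at each $x\in P$, there is a model $M$ with local complexes $M^x=A_x$ and with $\phi^x\simeq\alpha_x$.
\end{enumerate}
\end{theorem}

In neither part is any compatibility required between different elements of $P$. The construction in (ii) is in the spirit of Wall's twisted resolutions \cite{Wa} and of homological perturbation theory. The point of (i) is that a homotopy on a local complex can be applied to the whole template without changing the other diagonal components.

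\begin{proof}
(i) Let $u:M\to N$ be an isomorphism of models. We may take $\ve_M=\ve_Nu^1$. Then $\phi_Nu-\phi_M:M\to C$ vanishes on $M^1$, so it is null-homotopic by Lemma \ref{lem:null}. Taking diagonal components gives $\phi_N^xu^x\simeq\phi_M^x$. Thus $u^x$ is an isomorphism of marked complexes.

Conversely, let $u_x:M^x\to N^x$ be isomorphisms of marked complexes. Let $\psi:C\to N$ be a homotopy inverse of $\phi_N$ and put $f=\psi\phi_M$. Then
\[
f^x=\psi^x\phi_M^x\simeq\psi^x\phi_N^xu_x\simeq u_x,
\]
so that $u_x-f^x=\partial^xh_x+h_x\partial^x$ for some $h_x:M^x\to N^x$ of degree one. Put $h=\bigoplus_xh_x$ and
\[
u=f+\partial h+h\partial.
\]
This is a map of templates with $u^x=u_x$ for all $x$. It is an isomorphism by Lemma \ref{lem:local}(iii).

(ii) Put $M^x=A_x$ as graded modules. By induction on $x$ we define maps $\partial:M^x\to M^{\ge x}$ and $f:M^x\to C^{\ge x}$ such that $\partial^x$ is the differential of $A_x$, $f^x=\alpha_x$, and
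\[
\partial^2=0,\qquad \partial f=f\partial\qquad\text{on }M^x.
\]
For $x=1$ there is nothing to do. Let $x<1$, and write $(A,\alpha)$ for the marked complex at $x$ and $\partial_A$ for its differential. By induction, $f:M^{>x}\to C^{>x}$ is a map of templates on the poset of elements $>x$. It is a homotopy equivalence by Lemma \ref{lem:local}(ii). Choose a chain map $g:C^{>x}\to M^{>x}$ and a homotopy $s$ with $fg-\id=\partial s+s\partial$. Set
\[
\sigma=g\tau\alpha:A\to M^{>x},\qquad k=s\tau\alpha:A\to C^{>x},
\]
which have degrees $-1$ and $0$. Since $\partial\tau\alpha=-\tau\alpha\partial_A$, we have
\begin{equation}\label{eq:attach}
\partial\sigma+\sigma\partial_A=0,\qquad f\sigma-\tau\alpha=\partial k-k\partial_A.
\end{equation}
For $a\in A$ define $\partial a=\partial_Aa+\sigma a$ and $fa=\alpha a+ka$. The first equation in \eqref{eq:attach} gives $\partial^2a=0$. The second gives
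\[
\partial fa-f\partial a=(\partial^x\alpha+\tau\alpha+\partial k)a-(\alpha\partial_A+k\partial_A+f\sigma)a=0.
\]
This completes the induction.

The resulting map $f:M\to C$ is a homotopy equivalence by Lemma \ref{lem:local}(ii), so $M$ is a model. Augment it by $\alpha_1$. Then $\phi-f$ vanishes on $M^1$ and is null-homotopic by Lemma \ref{lem:null}. Hence $\phi^x\simeq f^x=\alpha_x$.
\end{proof}

\section{The size of a model}

In this section and the next, $P$ is finite. A model is \emph{free} if each $M^x_n$ is free of finite rank. This rank, written $m_n(x)$, is the number of copies of $\FF(x)$ in $\KK_n(M,\FF)$, and we call it the \emph{multiplicity}. Recall the numbers $b_n(x)$ and $t_n(x)$ from \eqref{eq:inv}; they are zero for $n<0$.

\begin{theorem}\label{thm:size}
Non-negative integers $m_n(x)$ are the multiplicities of a free model if and only if there are integers $r_n(x)\ge t_n(x)$, with $r_{-1}(x)=0$, such that
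\begin{equation}\label{eq:size}
m_n(x)=b_n(x)+r_n(x)+r_{n-1}(x)\qquad\text{for all }x\in P,\ n\ge0.
\end{equation}
\end{theorem}

For a single complex over $\Z$ these conditions are Pitcher's form of the Morse inequalities \cite{Pi}. Theorem \ref{thm:classify} is what allows them to be realised at all $x$ together.

\begin{proof}
By Theorems \ref{thm:recognise} and \ref{thm:classify}(ii), it suffices to fix $x$ and find the possible ranks $m_n$ of a complex $A$ of finitely generated free modules that is homotopy equivalent to $C^x$. We drop $x$ from the notation for the numbers.

The complex $C^x$ is defined over $\Z$. By the Smith normal form it is a direct sum, over all $n$, of $b_n$ copies of $R$ in degree $n$ and of complexes $R\xrightarrow{e}R$ in degrees $n+1$ and $n$. Here $e$ runs through the integers $e_i$ of \eqref{eq:inv} and a number of $1$'s. The summands with $e$ a unit of $R$ are contractible. Delete them, and then add $r_n-t_n$ copies of $R\xrightarrow{1}R$ in degrees $n+1$ and $n$. The result has the ranks \eqref{eq:size}.

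Conversely, given $A$, define the $r_n$ recursively by \eqref{eq:size}. Let $k=R/\mathfrak m$ for a maximal ideal $\mathfrak m$. Let $t_n^k$ be the number of $e_i$ in \eqref{eq:inv} that vanish in $k$, and let $\rho_n$ be the rank of the differential $A_{n+1}\otimes k\to A_n\otimes k$. Since $A\otimes k\simeq C^x\otimes k$,
\[
m_n=\dim H_n(A\otimes k)+\rho_n+\rho_{n-1}=b_n+(t_n^k+\rho_n)+(t_{n-1}^k+\rho_{n-1}).
\]
By induction $r_n=t_n^k+\rho_n\ge t_n^k$, for all $n$ and all $\mathfrak m$. In particular $r_n\ge0$. If $t_n>0$, choose $\mathfrak m$ to contain the first $e_i$ that is not a unit. The later $e_j$ are its multiples, so $t_n^k=t_n$ and $r_n\ge t_n$.
\end{proof}

Call a free model \emph{minimal} if $r_n(x)=t_n(x)$ for all $n$ and $x$. Thus minimal models exist over every $R$, and each of their multiplicities is as small as it can be in any free model. Over a field the multiplicities are the Betti numbers of the intervals, and we recover the minimal complexes of \cite{AGMS,BMM}.

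\begin{example}\label{ex:faces}
For a finite non-empty simplicial complex $X$, let $P(X)$ consist of the faces of $X$ under reverse inclusion, with a least element $0$ adjoined. It is a lattice whose $1$ is the empty face. If $x$ is a $j$-simplex, then $(x,1)$ is a $(j-1)$-sphere, so a minimal model has a single copy of $\FF(x)$, in degree $j+1$. The order complex of $(0,1)$ is the barycentric subdivision of $X$.

Take distinct primes $p_1,\ldots,p_\ell$, and let $X$ be a wedge of Moore spaces whose only reduced homology is $\wH_j(X;\Z)=\Z/p_j$ for $1\le j\le\ell$. Over any field, a minimal model for $P(X)$ has at most two copies of $\FF(0)$. Over $\Z$ it has $2\ell$.
\end{example}

\section{Counting models over a principal ideal domain}

Let $R$ be a principal ideal domain, and recall the groups $\Gamma_n(x)$ from the Introduction.

\begin{theorem}\label{thm:count}
Fix multiplicities satisfying the conditions of Theorem \ref{thm:size}. The isomorphism classes of free models with these multiplicities are in bijection with
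\[
\prod_{(x,n)\,:\,r_n(x)=t_n(x)}\Gamma_n(x).
\]
\end{theorem}

The proof needs two lemmas. A \emph{generating map} of a module $H$ is a surjection $p:Z\to H$ from a free module of finite rank. Two of them are \emph{equivalent} if $p'v=p$ for some isomorphism $v:Z\to Z'$. Let $(A,\alpha)$ be a marked complex at $x$ that is \emph{free}, meaning that each $A_n$ is free of finite rank. Its cycles $Z_n$ are free, so $\alpha$ induces generating maps
\[
p_n:Z_n\to H_n(C^x),
\]
whose kernels are the boundaries $B_n$.

\begin{lemma}\label{lem:generating}
This gives a bijection from isomorphism classes of free marked complexes at $x$ to sequences of equivalence classes of generating maps of the modules $H_n(C^x)$, $n\ge0$.
\end{lemma}

\begin{proof}
An isomorphism of marked complexes restricts to equivalences of the $p_n$, so the map is well defined.

Given generating maps $p_n$, put $B_n=\ker p_n$ and $A_n=Z_n\oplus B_{n-1}$, with $\partial(z,w)=(w,0)$. Define $\alpha$ on $Z_n$ by lifting $p_n$ to the cycles of $C^x_n$. This sends $B_n\subset Z_n$ to boundaries. Lifting its restriction to $B_n$ through $\partial^x$ defines $\alpha$ on the summand $B_n$ of $A_{n+1}$. Then $\alpha$ is a quasi-isomorphism inducing the $p_n$, which proves surjectivity.

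Now suppose that the generating maps of $(A,\alpha)$ and $(A',\alpha')$ are equivalent, by isomorphisms $v_n:Z_n\to Z_n'$. Choose a chain map $f:A\to A'$ with $\alpha'f\simeq\alpha$. The map $v_n-f$ sends $Z_n$ into $\ker p_n'=\partial A'_{n+1}$, so it equals $\partial h$ for some $h:Z_n\to A'_{n+1}$. As $Z_n$ is a direct summand of $A_n$, we may extend $h$ to $A_n$. The chain map $u=f+\partial h+h\partial$ satisfies $\alpha'u\simeq\alpha$ and restricts to $v_n$ on $Z_n$. On $A_n/Z_n\cong B_{n-1}$ it induces the isomorphism $v_{n-1}:B_{n-1}\to B'_{n-1}$. So $u$ is an isomorphism.
\end{proof}

For $R=\Z$ the next lemma is the classification of generating tuples of an abelian group up to Nielsen equivalence; see Diaconis and Graham \cite{DG} and Oancea \cite{Oa}. We give a proof in the generality that we need.

\begin{lemma}\label{lem:nielsen}
Let $H=R^c\oplus R/d_1\oplus\cdots\oplus R/d_t$, where $d_1\mid\cdots\mid d_t$ are non-zero non-units, and let $q\ge t$. If $q=t>0$, the equivalence classes of generating maps $R^{c+q}\to H$ are in bijection with the cokernel of $R^\times\to(R/d_1)^\times$. Otherwise there is just one class.
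\end{lemma}

\begin{proof}
Let $T$ be the torsion submodule. By lifting the standard basis of $R^c$, we can write a generating map $p$ as the direct sum of $\id_{R^c}$ and its restriction $p^{-1}(T)\to T$. Equivalences preserve $p^{-1}(T)$, so we may assume that $c=0$. We may also assume that $q>0$. Put $q-t$ ones in front of the $d_i$ and renumber, so that $H=\bigoplus_{i=1}^qR/d_i$. It now suffices to show that the classes correspond to the cokernel of $R^\times\to(R/d_1)^\times$, which is trivial when $d_1=1$.

A generating map is given by a $q\times q$ matrix whose $i$th row is defined modulo $d_i$. Its determinant is well defined modulo $d_1$. It is a unit there, because the columns generate $H/d_1H=(R/d_1)^q$. The class of the determinant in the cokernel is thus an invariant. The matrices $\operatorname{diag}(u,1,\ldots,1)$, with $u$ a unit modulo $d_1$, realise every class, and two of them with the same class are equivalent. It remains to bring every generating map to this form.

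For $q=1$ there is nothing to prove, so let $q\ge2$. A change of basis makes the last row $(0,\ldots,0,g)$, where $g$ is coprime to $d_q$. Modulo $d_q$ this row equals $(d_q,0,\ldots,0,g)$, which a further change of basis turns into $(0,\ldots,0,1)$. The first $q-1$ columns now lie in $H'=\bigoplus_{i<q}R/d_i$, and they generate it. Indeed, when an element of $H'$ is written as a combination of all the columns, the last coefficient is a multiple of $d_q$, and $d_qH=0$. We can therefore use the first $q-1$ columns to clear the first $q-1$ entries of the last column. Induction applied to $H'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:classify} we may work at one $x$ at a time, and classify the free marked complexes with ranks $m_n$. Let $c_n$ be the rank of $H_n(C^x)$ and $q_n$ the rank of $B_n$. Then $Z_n$ has rank $c_n+q_n$ and
\[
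m_n=c_n+q_n+q_{n-1}.
\]
So prescribing the $m_n$ is the same as prescribing the $q_n$. By Lemma \ref{lem:generating} we have to classify, for each $n$, the generating maps $R^{c_n+q_n}\to H_n(C^x)$.

If $R$ has characteristic zero, then it is flat over $\Z$, and $H_n(C^x)$ is the integral homology tensored with $R$. Hence $c_n=b_n$, $q_n=r_n$, and there are $t_n$ non-unit invariant factors. Lemma \ref{lem:nielsen} gives the result. If $R$ has positive characteristic, then it contains a field, and every $H_n(C^x)$ is free. All the $\Gamma_n(x)$ are trivial, and Lemma \ref{lem:nielsen} again gives the result.
\end{proof}

\begin{corollary}
Over $\Z$ the number of minimal models, up to isomorphism, is
\[
\prod\bigl|(\Z/e_1)^\times/\{\pm1\}\bigr|,
\]
with one factor for each group \eqref{eq:inv} that has torsion. The minimal model is unique if and only if every such $e_1$ is $2$, $3$, $4$ or $6$.
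\end{corollary}

\begin{example}[A lattice with three minimal models]\label{ex:three}
Form a $\Delta$-complex with one vertex, three edges $a_i$ $(i\in\Z/3)$, and three triangles attached along the words $a_ia_ia_{i+1}^{-1}$. Its second barycentric subdivision is a simplicial complex $X$. The boundaries $2a_i-a_{i+1}$ are linearly independent, and the only reduced homology is $H_1(X;\Z)=\Z/7$, generated by $a_0$. The shift $i\mapsto i+1$ gives an automorphism $g$ of $X$ which acts on $H_1$ as multiplication by $2$.

For the lattice $P(X)$ of Example \ref{ex:faces} and $R=\Z$, the only non-trivial group $\Gamma_n(x)$ is
\[
\Gamma_3(0)=(\Z/7)^\times/\{\pm1\},
\]
which has order three and is generated by $2$. So there are exactly three minimal models. In each of them the local complex at $0$ is $\Z\xrightarrow{7}\Z$, in degrees $4$ and $3$. They are distinguished by the generating map $p_3:\Z\to H_1(X;\Z)$, taken up to sign.

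The automorphism $g$ carries a model $M$ to the model $gM$ with $(gM)^{gx}=M^x$ and the same differential. By \eqref{eq:phi}, the marking of $gM$ at $0$ is that of $M$ followed by the action of $g$ on $C^0$. Thus $g$ replaces $p_3$ by $2p_3$, and permutes the three isomorphism classes cyclically.
\end{example}

\begin{corollary}
No rule assigns to every finite lattice an isomorphism class of minimal integral models in a way that is compatible with isomorphisms of lattices.
\end{corollary}

\section{Models supported on the Hasse diagram}

An \emph{edge model} is a model in which $\partial_x^y=0$ unless $y=x$ or $x<_cy$. There is no restriction on its size or on its local differentials.

Call a basis element $x_1\cdots x_n$ of $C$ \emph{full} if $x_1<_c\cdots<_cx_n<_c1$; the empty sequence counts as full. For $x<1$ the full elements of $C^x$ correspond to the maximal simplices of the order complex of $(x,1)$. Let $W^x$ be the module of $\partial^x$-cycles that are combinations of full elements, and put $W=\bigoplus_xW^x$.

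\begin{lemma}\label{lem:W}
$W$ is closed under $\partial$, and no non-zero combination of full elements of $C^x$ is a $\partial^x$-boundary.
\end{lemma}

\begin{proof}
If $w\in W^x$, then $\partial w=\sum_yw_y$, where $y$ runs over the elements covering $x$ and $w_y\in C^y$ is a combination of full elements. These $y$ are pairwise incomparable, so the component of $\partial^2w=0$ at $y$ is $\partial^yw_y$. Thus $w_y\in W^y$. For the second claim, each term of $\partial^x(x_1\cdots x_n)$ is obtained by deleting some $x_i$ with $i\ge2$, and so is not full.
\end{proof}

\begin{theorem}\label{thm:edge}
If $P$ satisfies the ascending chain condition, the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ has an edge model;
\item[(b)] $W^x\to H_*(C^x)$ is surjective for every $x$;
\item[(c)] $W$ is a model.
\end{enumerate}
When they hold, every model is isomorphic to $W\oplus E$ for some contractible template $E$. Up to isomorphism, $W$ is then the only model whose local differentials vanish.
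\end{theorem}

\begin{proof}
Let $M$ be an edge model. Only saturated sequences contribute to \eqref{eq:phi}, so $\phi^x$ takes the cycles of $M^x$ into $W^x$. As $\phi^x$ is a quasi-isomorphism, (b) follows.

Assume (b), and let $Z_n$ and $B_n$ be the cycles and boundaries of $C^x$. Lemma \ref{lem:W} gives $Z_n=W_n^x\oplus B_n$. The module $Z_0=C_0^x$ is projective. If $Z_n$ is projective then so is $B_n$, whence $C^x_{n+1}\to B_n$ splits and $Z_{n+1}$ is projective. So all the $W^x_n$ are projective, and $W$ is a template. The inclusion $\iota:W\to C$ is a quasi-isomorphism on each local complex, and Lemma \ref{lem:local}(ii) gives (c). Finally (c) implies (a), since $\partial W^x$ is supported on the elements covering $x$.

Suppose that these conditions hold, and let $M$ be any model. For each $x$ choose a homotopy equivalence $q:M^x\to W^x$ with $\iota^xq\simeq\phi^x$, and a homotopy inverse $j$ of $q$. As $W^x$ has zero differential, $qj=\id$. Hence $M^x\cong W^x\oplus E^x$, where $E^x=\ker q$ is contractible, and
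\[
(M^x,\phi^x)\cong(W^x\oplus E^x,(\iota^x,0)).
\]
Let $E$ be the template with these local complexes and with $\partial_x^y=0$ for $x<y$. It is contractible, so $W\oplus E$ is a model. With the augmentation $(\id,0)$ its comparison map is $(\iota,0)$. Theorem \ref{thm:classify}(i) now gives $M\cong W\oplus E$. If the local differentials of $M$ vanish, then each $E^x$ is contractible with zero differential, and so $E=0$.
\end{proof}

If $P$ is finite and graded, (b) says that the reduced homology of each $(x,1)$ is concentrated in the top dimension. This is a vanishing condition of the kind used in \cite{ET2,CO}, and for $R=\Z$ the implication from (b) to (c) is then essentially the cellular construction of those papers. Theorem \ref{thm:edge} shows that the condition is also necessary, however large the model is allowed to be, and identifies its replacement when there is no grading.

\begin{example}
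Let $X$ be the boundary of a triangle and the boundary of a tetrahedron, joined at a vertex. Then $P(X)$ satisfies (b), and $W$ has copies of $\FF(0)$ in both degree $3$ and degree $4$. Since $(0,1)$ has homology in two degrees, this lattice is covered by neither \cite{ET2} nor \cite{CO}.

On the other hand, consider the pentagon, with $0<a<b<1$ and $0<c<1$. The group $\wH_0((0,1);R)$ is non-zero. The only maximal $0$-simplex is $c$, and no non-zero multiple of $c$ is a reduced cycle. So the pentagon has no edge model over any ring.
\end{example}

\begin{proof}[Proof of the Main Theorem]
Part 1 consists of Theorems \ref{thm:recognise} and \ref{thm:classify}. Part 2 follows from Theorem \ref{thm:size}. By \eqref{eq:size}, the bounds are all attained exactly when $r_n(x)=t_n(x)$ for all $n$ and $x$, so part 3 is a case of Theorem \ref{thm:count}. Part 4 is the equivalence of (a) and (b) in Theorem \ref{thm:edge}.
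\end{proof}

\section{The cube complex and link homology}

We finish by specialising to the lattice from which the subject started. The result contains the main theorem of \cite{ET1}. It also contains the homotopy equivalence stated there for colourings by projectives, without that hypothesis.

\begin{corollary}
Let $\B$ be a finite Boolean lattice. For every colouring $\FF$, the map $\phi$ from the cube complex to $\CC_*(\B,\FF)$ is a homotopy equivalence, naturally in $\FF$. For every model $M$ of $\B$, the complex $\KK_*(M,\FF)$ is naturally isomorphic to the direct sum of the cube complex and a contractible complex. The cube is the only minimal model of $\B$, over any $R$.
\end{corollary}

\begin{proof}
Let $Q$ be the template of Example \ref{ex:cube}. For $x<1$ choose an atom $a_\ell\not\le x$. Let $h$ be the antiderivation of the exterior algebra with $h(a_\ell)=1$ and $h(a_i)=0$ for $i\ne\ell$. It preserves $Q^{\ge x}$ and satisfies $\partial h+h\partial=\id$. Thus $Q$ satisfies Theorem \ref{thm:recognise}(b), which gives the first claim. It is an edge model with zero local differentials, so $Q\cong W$, and Theorem \ref{thm:edge} gives the second claim. If a minimal model is isomorphic to $Q\oplus E$, then its multiplicities are at most those of $Q$, which forces $E=0$.
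\end{proof}

For free models of a finite poset, all our maps and homotopies are given in each degree by finite matrices over $R$. They therefore make sense for colourings with values in any additive $R$-linear category. In particular, for the Khovanov colouring of a link diagram they preserve the internal grading, and are compatible with the shifts recorded in \cite[\S6]{ET1}.

\end{document}
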